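# OPTIMAL WEAVES: HOW WELL POLYMER GEOMETRY CAN APPROXIMATE THE CONTINUUM

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

In loop quantum gravity, a smooth metric is recovered from "weave" states whose excitations are one-dimensional. The accepted accuracy of these states at a scale $L$ is $O(\ell_P/L)$. We show that the best possible exponent is $3/2$. For every slowly varying metric, flat or curved, we construct a finite superposition of spin networks that reproduces areas with root-mean-square error $(\ell_P/L)^{3/2}$, up to logarithms, and volumes with error $(\ell_P/L)^2$. No state in the kinematical Hilbert space reproduces areas to better than a constant times $(\ell_P/L)^{3/2}$. Superposition is essential: every single spin network errs by at least a constant times $\ell_P/L$ on some convex surface. The threads of the weave are straight lines, arranged according to a lattice in a quaternion division algebra.

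## 1. Introduction

The picture of quantum geometry presented by Ashtekar in [1] has two parts. At the Planck scale, area and volume are carried in discrete amounts by the edges and vertices of graphs. At a macroscopic scale $L$, suitable states nevertheless look like a Riemannian continuum. The quantitative link is the statement that a flat metric admits weave states, whose area and volume eigenvalues agree with the classical values up to $O(\ell_P/L)$.

Is this error a property of the theory, or only of the states that have been tried?

Weaves were introduced by Ashtekar, Rovelli and Smolin [2], who used randomly oriented circles. Later work treated curved metrics and volume [3], Gaussian superpositions of spins [4], and Voronoi graphs and mixtures of them [5]. Coherent states on regular graphs give wrong areas to tilted surfaces, and averaging over random graphs was proposed as a remedy [6]. In the random constructions a surface has $N\sim(L/\ell_P)^2$ punctures, and Poisson fluctuations of size $\sqrt N$ give the relative error $\ell_P/L$. To our knowledge, neither a better exponent nor a lower bound valid for all states has been proved. An area error $O(\ell_P^2/L^2)$ is stated without derivation in [2]. We will see that no state attains it uniformly over surfaces.

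There is related work outside gravity. Low-discrepancy sets of lines have been used to compute surface areas [7], and Steinerberger and Korsky have studied the planar problem of curves tested against straight lines [8]. These results do not determine the accuracy with which curves can measure surfaces in three dimensions.

We determine the optimal exponent. Section 2 states the results and the strategy. Section 3 develops the tools, Section 4 constructs the state, and Section 5 proves the lower bounds.

## 2. Difficulties and Strategies

We work on $\mathbb R^3$, with points $x=(x',z)$. Numerical factors in the area spectrum, including the Immirzi parameter, are absorbed in $\ell_P$. We put $\epsilon=\ell_P/L$ and choose units with $L=1$.

We use three standard facts [1,9,10].

(i) The kinematical Hilbert space $H_o$ is the orthogonal sum of finite-dimensional spaces $H_{\gamma,j}$, labelled by piecewise analytic graphs with nonzero spins on their edges. The operators $\hat A(S)$ and $\hat V(R)$ preserve each summand.

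(ii) Call $S$ *generic* for $\gamma$ if it avoids the vertices and meets the edges transversally. Then $\hat A(S)$ acts on $H_{\gamma,j}$ as the number
$$A_{\gamma,j}(S)=\epsilon^2\sum_{\rm punctures}\sqrt{j(j+1)}.\tag{1}$$
For any $S$, its norm there is at most $\frac12\epsilon^2\sum\sqrt{j(j+1)}$, summed over the germs of edges that leave $S$.

(iii) $\hat V(R)$ is a sum over the vertices in $R$, and bivalent vertices contribute zero. A four-valent vertex with spins $\frac12$ and tetrahedral tangents contributes a fixed number $v_o\epsilon^3>0$. This is because $(J_1\cdot J_2\times J_3)^2=3/16$ on its intertwiner space.

Next we make "slowly varying" precise. Fix $K\ge2$. Let $g$ be a smooth metric with eigenvalues in $[K^{-1},K]$ and $|\partial g|\le K$. Its areas and volumes are written $A_g$ and $V_g$. All other metric notions are Euclidean. Positive constants $c,C$ depend only on $K$ and $v_o$, and $\epsilon$ is assumed smaller than such a constant.

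A *patch* is a surface $\Phi(U)$, where $U$ is an open convex subset of the unit disc, and $\Phi$ is analytic near $\bar U$ and is $K$-bi-Lipschitz with $|D^2\Phi|\le K$ on $\bar U$. An analytic surface *consists of $p$ patches* if it contains $p$ disjoint patches and lies in the union of their closures. It has *order $q$* if every straight line meets it in at most $q$ connected components.

A bound on the order is needed because a slowly varying surface can cross a given straight edge arbitrarily often. Its value will not affect the error. Finally, let $Q\supset[-1,1]^3$ be a cube of any size.

**Theorem 1.** *For every $g$, $Q$ and $q$ there is a unit vector $\Psi\in H_o$, a finite sum of spin network states, such that*
$$\|(\hat A(S)-A_g(S))\Psi\|\le Cp\,\epsilon^{3/2}|\log\epsilon|^{12},\qquad \|(\hat V(R)-V_g(R))\Psi\|\le Cp\,\epsilon^2.\tag{2}$$
*The first bound holds for all surfaces $S\subset Q$ of order $q$ consisting of $p$ patches. The second holds for all open $R\subset Q$ whose boundary is covered by the closures of $p$ patches.*

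**Theorem 2.** *For every unit vector $\Psi\in H_o$ there is a flat convex polygon $S\subset Q$, forming a single patch, with*
$$\|(\hat A(S)-A_g(S))\Psi\|\ge c\,\epsilon^{3/2}.$$

**Theorem 3.** *For every $(\gamma,j)$ there is a strictly convex patch $S\subset Q$, of order 2 and generic for $\gamma$, with*
$$|A_{\gamma,j}(S)-A_g(S)|\ge c\,\epsilon.$$

The norms in (2) control both the error of the expectation value and the quantum fluctuation. In Theorem 2 the norm is infinite if $\Psi$ lies outside the domain of $\hat A(S)$. By (i), Theorem 3 applies to every simultaneous eigenstate of the area operators.

The difficulty in Theorem 1 is a conflict between regularity and isotropy. Regularly spaced parallel threads have small fluctuations, but they measure only a projected area. Randomly oriented threads measure the true area, but with Poisson noise.

We resolve the conflict in the four-dimensional space of lines $x'=a+zb$. The number of intersections of a line with a surface is a function of $(a,b)$. We will show that its Fourier transform is concentrated near the cone $\det(\alpha,\beta)=0$, where $(\alpha,\beta)$ is dual to $(a,b)$. This is the characteristic cone of John's equation for line integrals [11]. If the threads form a lattice in $(a,b)$, only frequencies in the dual lattice cause errors. We therefore choose a dual lattice on whose nonzero points the determinant stays away from zero.

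Choosing a dual lattice arithmetically, so that it avoids the important frequencies, is Frolov's idea from numerical integration [12]. Quaternion lattices with non-vanishing determinant are familiar in coding theory [13]. What is new here is their use for lines, together with the Fourier estimate of Lemma 4.

## 3. Tools

### Cables

A thin closed loop of spin $j$, running along a segment and back, crosses a transverse surface twice. It contributes $\epsilon^2u_n$ to (1), where $u_n=\sqrt{n^2-1}$ and $n=2j+1$. A bundle of such loops will be called a *cable*. It can carry any weight in $\epsilon^2\mathcal U$, where $\mathcal U$ is the set of finite sums of the $u_n$, $n\ge2$, with repetitions allowed.

Large area eigenvalues are known to crowd together rapidly [10]. We prove the form of this fact that we need.

**Lemma 1.** *For $0<\delta<\frac12$, every real number exceeding $C|\log\delta|^{12}$ lies within $\delta$ of $\mathcal U$.*

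*Proof.* We start with a pigeonhole argument of Bloch and Pólya [14]. Let $k$ be large and $m=k^3$. There are $2^m$ polynomials of degree less than $m$ with coefficients $0$ or $1$. The list of their first $k$ Taylor coefficients at $1$ takes at most $(m^k+1)^k<2^m$ values.

Subtract two polynomials with the same list and divide by a power of the variable. This gives a polynomial $P$ with coefficients $0,\pm1$, with $P(0)=\pm1$, and with a zero of order at least $k$ at $1$. Hence
$$\tfrac12\le|P|\le\tfrac32\ \text{ on }[0,\tfrac13],\qquad |P(y)|\le \frac{m^{k+1}(1-y)^k}{k!}\ \text{ on }[0,1].$$

The Stieltjes transform of the semicircle gives
$$n-u_n=\frac1\pi\int_{-1}^1\frac{\sqrt{1-s^2}}{n-s}\,ds=\int_0^1y^{n-2}\omega(y)\,dy,$$
where $\omega(y)=\pi^{-1}\int_{-1}^1\sqrt{1-s^2}\,y^{1-s}ds\in(0,\frac12]$. Write $P^2=\sum c_iy^i$. Then $\sum c_i=\sum ic_i=0$ and $\sum|c_i|\le m^2$. Therefore
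$$d_n:=-\sum_ic_iu_{n+i}=\int_0^1y^{n-2}P(y)^2\omega(y)\,dy.$$

This sequence is positive, decreasing and log-convex. Splitting the integral at $\frac13$ gives $d_3\ge c$ and $d_2\le C+3d_3$. Thus $d_n/d_{n+1}\le d_2/d_3\le C$. Also $y^{4m}(1-y)^{2k}\le(k/(2em))^{2k}$ and $k!\ge(k/e)^k$, so $d_{4m+2}\le m^24^{-k}$.

The greedy algorithm now approximates any number in $[0,u_2)$, to within $m^24^{-k}$, by a combination of $d_2,\dots,d_{4m+2}$ with integer coefficients in $[0,C]$. This is an integer combination of $u_2,\dots,u_{6m+2}$, with coefficients bounded in modulus by an integer $M=O(m^2)$.

Put $x_0=M\sum_{n=2}^{6m+2}u_n=O(k^{12})$. Any $x\ge x_0$ is the sum of $x_0$, a nonnegative integer multiple of $u_2$, and a remainder in $[0,u_2)$. Approximating the remainder leaves all coefficients nonnegative. Taking $k$ to be a large multiple of $|\log\delta|$ completes the proof. ∎

### A lattice that avoids the cone

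Identify $\xi=(\alpha,\beta)\in\mathbb R^4$ with the $2\times2$ matrix whose columns are $\alpha$ and $\beta$.

**Lemma 2.** *For each $T\ge1$ there is a random lattice $\Lambda^*\subset\mathbb R^4$, ranging over a compact set of lattices, with covolume $N\in[cT^2,CT^2]$, such that for every measurable $F\ge0$,*
$$\mathbb E\sum_{\xi\in\Lambda^*\setminus0}F(\xi)\le\frac C{T^2}\int_{|\det\xi|\ge T}F(\xi)\,d\xi.\tag{3}$$

*Proof.* By scaling we may take $T=1$. Let $\mathcal O$ be the lattice, and ring, of matrices
$$\begin{pmatrix}m_0+m_1\sqrt3&m_2+m_3\sqrt3\\-m_2+m_3\sqrt3&m_0-m_1\sqrt3\end{pmatrix},\qquad m_i\in\mathbb Z.$$
The determinant is the integer $m_0^2+m_2^2-3(m_1^2+m_3^2)$. By descent modulo 3, it vanishes only at the zero matrix. So $\mathcal O$ is an order in an indefinite quaternion division algebra over $\mathbb Q$. For such an order, $\Gamma=\mathcal O\cap SL(2,\mathbb R)$ is a discrete cocompact subgroup of $SL(2,\mathbb R)$ [15].

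Set $\Lambda^*=sh\mathcal O$. Here $h$ has the invariant probability distribution on $SL(2,\mathbb R)/\Gamma$, and $s\in[1,2]$ is independent, with distribution proportional to $ds/s$.

The group $\Gamma$ acts freely on $\mathcal O\setminus0$ by left multiplication. The left side of (3) therefore unfolds to a constant times
$$\sum_{\text{orbits }\Gamma\xi}\ \int_1^2\frac{ds}s\int_{SL(2,\mathbb R)}F(sh\xi)\,dh.$$
Under $Y=sh\xi$, the measure $dh\,ds/s$ becomes a fixed multiple of the Haar measure $dY/(\det Y)^2$. The sum is thus proportional to
$$\int F(Y)\,\frac{r(\det Y)}{(\det Y)^2}\,dY,$$
where $r(t)$ counts the orbits with $t/\det\xi\in[1,4]$.

Clearly $r(t)=0$ for $|t|<1$. By cocompactness, each orbit contains a matrix of norm at most $C|\det\xi|^{1/2}$. Counting lattice points in a ball gives $r(t)\le Ct^2$, which proves (3). ∎

### Crofton weights

Choose $s_1,s_2,s_3$ independently and uniformly in $[1,2]$. Assign a direction $t$ to the family $i$ for which $s_i|t_i|$ is largest. We describe the third family. The other two are obtained by permuting coordinates.

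Its lines are $x'=a+zb$, with tangent $t_b=(b,1)$ and
$$b\in\Omega=\{|b_1|<s_3/s_1,\ |b_2|<s_3/s_2\}\subset[-2,2]^2.$$
The purpose of the random $s_i$ is to ensure that
$$\mathbb P\big(1_\Omega(b)\ne1_\Omega(\tilde b)\big)\le C|b-\tilde b|.\tag{4}$$

Define
$$w(x,b)=\frac{\det g(x)}{\pi\,|t_b|_{g(x)}^4}.$$
For bounded $b$, we have $c\le w\le C$, and $\partial_xw$, $\partial_bw$ and $\partial_x\partial_bw$ are bounded. If $n$ is the Euclidean unit normal of $S$, then for every choice of the $s_i$,
$$A_g(S)=\sum_{\rm families}\int_\Omega db\int_Sw(x,b)\,|n\cdot t_b|\,dA.\tag{5}$$

To see this, note that
$$\int_{|y|_g\le1}|n\cdot y|\,d^3y=\frac\pi2(\det g)^{-1/2}|n|_{g^{-1}}.$$
Substituting $y=rt_b$, each family contributes $\frac12\int_\Omega|n\cdot t_b|\,|t_b|_g^{-4}db$ to the left side. Since $dA_g=(\det g)^{1/2}|n|_{g^{-1}}dA$, equation (5) follows.

For a patch $S$, put
$$f(a,b)=1_\Omega(b)\sum_{x\in S\cap\,{\rm line}(a,b)}w(x,b).$$
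Write $\alpha=re$, with $e=(\cos\theta,\sin\theta)$ and $e^\perp=(-\sin\theta,\cos\theta)$. The projection $x\mapsto x'-zb$ has Jacobian $|n\cdot t_b|$ on $S$. So the Fourier transform of $f$ in $a$ is $1_\Omega(b)G(\alpha,b)$, where
$$G(\alpha,b)=\int_Sw\,|n\cdot t_b|\,E\,dA,\qquad E=\exp(-2\pi ir\,\nu\cdot x),\qquad \nu=(e,-e\cdot b).\tag{6}$$
In particular, $\int f\,da\,db$ is this family's term in (5).

The key observation is that *the phase $E$ does not change when $b$ moves along $e^\perp$.*

### The Fourier estimate

Let $B=[-3,3]^2$. For a measurable amplitude $A(x,b,\theta)$, define
$$\|A\|_*=\sup_{x,b}\Big(\sup_\theta|A|+\text{total variation of $A$ in }\theta\Big).$$
This norm is submultiplicative. The next lemma adapts Kaufman's argument for projections [16].

**Lemma 3.** *For a finite positive measure $\mu$ on $\mathbb R^3$ and $\lambda\ge1$,*
$$\int_Bdb\int_{|\alpha|\le2\lambda}\Big|\int AE\,d\mu\Big|^2d\alpha\le C\|A\|_*^2\log^2(2\lambda)\,I_\lambda(\mu),$$
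*where $I_\lambda(\mu)=\iint\big(1+\min(\lambda^2,|x-y|^{-2})\big)\,d\mu(x)\,d\mu(y)$.*

*Proof.* Suppose first that $A$ is independent of $\theta$. Majorize the cutoff in $\alpha$ by $C\exp(-\pi|\alpha|^2/\lambda^2)$, expand the square, and integrate over $\alpha$. With $v=x-y$, the result is at most
$$C\sup|A|^2\iint\int_B\lambda^2\exp(-\pi\lambda^2|v'-v_3b|^2)\,db\,d\mu\,d\mu.$$
The inner integral is at most $C\lambda^2$. If $|v_3|\ge|v|/10$, it is at most $v_3^{-2}\le C|v|^{-2}$. Otherwise $|v'-v_3b|\ge|v|/2$ on $B$, and it is again at most $C|v|^{-2}$. This proves the bound in this case, without the logarithm.

In general, expand $A=\sum_lA_l(x,b)\exp(il\theta)$, with $|A_l|\le C\|A\|_*/(1+|l|)$. The first case and the triangle inequality give the stated bound for the terms with $|l|\le\lambda^2$. The remainder has squared $L^2(d\theta)$ norm at most $C\|A\|_*^2\lambda^{-2}$. By the Cauchy–Schwarz inequality in $\mu$, it contributes at most $C\|A\|_*^2\mu(\mathbb R^3)^2$. ∎

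A ball of radius $s$ contains area at most $Cs^2$ of a patch, and length at most $Cs$ of its boundary. Hence
$$I_\lambda(\text{area on }S)\le C\log(2\lambda),\qquad I_\lambda(\text{length on }\partial S)\le C\lambda.\tag{7}$$

**Lemma 4.** *For every patch and every $T\ge2$, the four-dimensional Fourier transform of $f$ satisfies*
$$\mathbb E\int_{|\det\xi|\ge T}|\hat f(\xi)|^2\,d\xi\le C\,\frac{\log^5T}T.$$

*Proof. Step 1: two bounds on $G$.* We claim that, for $\lambda\ge1$ and $0<h\le1$,
$$\int_B\int_{\lambda\le|\alpha|\le2\lambda}|G(\alpha,b+he^\perp)-G(\alpha,b)|^2\,d\alpha\,db\le\frac{Ch}\lambda\log^4(2\lambda),\tag{8}$$
$$\int_B\int_{\lambda\le|\alpha|\le2\lambda}|G(\alpha,b)|^2\,d\alpha\,db\le\frac C\lambda\log^4(2\lambda).\tag{9}$$

The difference in (8) equals $\int_SDE\,dA$, where
$$D=w(x,\tilde b)|n\cdot t_{\tilde b}|-w(x,b)|n\cdot t_b|,\qquad\tilde b=b+he^\perp.$$
For (9), take instead $D=w|n\cdot t_b|$ and $h=1$.

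Let $\nu_\parallel=\nu-(n\cdot\nu)n$ and $\rho=|\nu_\parallel|$. Any $y$ orthogonal to $\nu$ satisfies $|n\cdot y|\le\rho|y|$. This applies to $t_b$ and to $(e^\perp,0)$. In both cases we obtain
$$|D|\le Ch\rho,\qquad|\partial_\theta D|\le Ch,\qquad\|\nabla D\|_*\le C,\tag{10}$$
where $\nabla$ is the gradient along $S$. For the last bound, use $\nabla|u|={\rm sgn}(u)\nabla u$ almost everywhere. The sign of $n\cdot t_{\tilde b}=n\cdot t_b+hn'\cdot e^\perp$ has variation at most 4 in $\theta$, and the other factors are Lipschitz in $\theta$.

If $h\lambda\le1$, the claim follows from $\|D\|_*\le Ch$, Lemma 3 and (7).

Otherwise set
$$\delta=(h\lambda)^{-1/2},\qquad Z=\frac{\nu_\parallel}{\rho^2+\delta^2}.$$
Since $\nabla E=-2\pi ir\,\nu_\parallel E$, the divergence theorem gives
$$\int_SDE=\int_S\frac{\delta^2D}{\rho^2+\delta^2}E+\frac1{2\pi ir}\Big(\int_S{\rm div}(DZ)\,E-\int_{\partial S}(DZ\cdot m)\,E\Big),\tag{11}$$
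where $m$ is the outward conormal.

Put $\sigma=\rho+\delta$. The first derivatives of $\nu_\parallel$ in $x$ and $\theta$, and its mixed derivative, are bounded. Therefore
$$|Z|\le C\sigma^{-1},\qquad|\nabla Z|+|\partial_\theta Z|\le C\sigma^{-2},\qquad|\partial_\theta\nabla Z|\le C\sigma^{-3}.$$
Moreover, $\rho$ is the distance from $\nu$ to the line $\mathbb Rn$. Projecting to the horizontal plane gives $\rho\ge|\sin(\theta-\theta_n)|$, where $\theta_n$ is the polar angle of $n'$ (arbitrary if $n'=0$). Thus
$$\int\sigma^{-1}d\theta\le C\log(2/\delta),\qquad\int\sigma^{-2}d\theta\le C/\delta.$$

Together with (10), these give the following bounds, up to constants.

| Amplitude | Modulus | $\theta$-derivative | Norm $\Vert\cdot\Vert_*$ |
|---|---|---|---|
| $\delta^2D/(\rho^2+\delta^2)$ | $h\delta$ | $h\delta^2\sigma^{-2}$ | $h\delta$ |
| $D\,{\rm div}Z$ | $h\sigma^{-1}$ | $h\sigma^{-2}$ | $h/\delta$ |
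| $DZ\cdot m$ | $h$ | $h\sigma^{-1}$ | $h\log(2/\delta)$ |

In addition, $\|\nabla D\cdot Z\|_*\le C\|Z\|_*\le C/\delta$.

Apply Lemma 3 and (7) to each term of (11), and use $\delta\ge\lambda^{-1/2}$. The left side of (8) or (9) is at most
$$C\Big(h^2\delta^2+\frac1{\lambda^2\delta^2}\Big)\log^3(2\lambda)+\frac{Ch^2}\lambda\log^4(2\lambda).$$
Both terms in the bracket equal $h/\lambda$. This proves the claim.

*Step 2: summation.* By (4) and (9), the bound (8) also holds in expectation with $G$ replaced by $1_\Omega G$, and with $b$ integrated over $\mathbb R^2$.

For $u\in L^2(\mathbb R^2)$ and $H>0$, Plancherel's theorem gives
$$\int_{|\beta\cdot e^\perp|\ge1/H}|\hat u|^2d\beta\le\frac1H\int_0^H\|u(\cdot+he^\perp)-u\|_2^2\,dh.\tag{12}$$
Indeed, the mean of $|\exp(2\pi ihs)-1|^2$ over $h\in[0,H]$ is at least $2-1/\pi$ when $|s|\ge1/H$.

Now $\det\xi=r\,\beta\cdot e^\perp$. On a dyadic shell $\lambda\le r\le2\lambda$ with $1\le\lambda\le T/2$, apply (12) to $u=1_\Omega G(\alpha,\cdot)$ with $H=2\lambda/T$. The shell contributes at most $CT^{-1}\log^4T$, and there are $O(\log T)$ such shells.

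By (9), the shells with $\lambda>T/2$ together contribute at most $CT^{-1}\log^4T$. For $r\le1$ we have $|G|\le C$, and the difference in (8) is at most $Ch$. There (4) and (12), with $H=1/T$, give $C/T$. ∎

## 4. Weaving the Geometry

We now prove Theorem 1. We first construct a random classical configuration with the required accuracy, and then convert it to a vector in $H_o$.

### Threads

Let $W=C|\log\epsilon|^{12}$ be the threshold of Lemma 1 for $\delta=\epsilon^2$. Put
$$T=\frac{c}{\epsilon\sqrt W},$$
with $c$ so small that $w/N>\epsilon^2W$ always holds.

For each family, take the lattice of Lemma 2, independently of $\Omega$. Let $\Lambda$ be its dual, which has density $N$, and let $y_0$ be uniform in $\mathbb R^4/\Lambda$. The *threads* are the lines $(a,b)\in\Lambda+y_0$ with $b\in\Omega$.

As a function of $y_0$, the sum $N^{-1}\sum_{y\in\Lambda+y_0}f(y)$ has Fourier coefficients $\hat f(\xi)$, $\xi\in\Lambda^*$. Parseval's identity and Lemmas 2 and 4 give
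$$\mathbb E\Big|\frac1N\sum_{y\in\Lambda+y_0}f(y)-\int f\Big|^2=\mathbb E\sum_{\xi\in\Lambda^*\setminus0}|\hat f(\xi)|^2\le C\,\frac{\log^5T}{T^3}.$$

Let $X(S)$ be the sum of $w/N$ over all intersections of threads with $S$. Almost surely no thread meets the boundary of a patch. Adding the three families and the $p$ patches, and using (5), we find
$$\big(\mathbb E|X(S)-A_g(S)|^2\big)^{1/2}\le Cp\,\epsilon^{3/2}W^{3/4}|\log\epsilon|^{5/2}\le Cp\,\epsilon^{3/2}|\log\epsilon|^{12}.\tag{13}$$

Cut the threads of the third family at the heights $z\in\epsilon^2(\mathbb Z+\tau)$, with $\tau$ independent and uniform in $[0,1]$. Treat the other families in the same way, and keep the segments that meet $Q$. By Lemma 1, each segment can be given a weight in $\epsilon^2\mathcal U$ within $\epsilon^4$ of the value of $w/N$ at its midpoint.

Let $X'(S)$ be the intersection count with these weights. Each term of $X(S)$ has changed by a relative amount $O(\epsilon^2)$. Thus $|X'-X|\le C\epsilon^2X$, and (13) holds for $X'$ as well.

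### Volume

A *bead* is a small copy of a fixed polygonal graph, in which two vertices of the type described in (iii) are joined by four paths of spin $\frac12$. Its volume is $2v_o\epsilon^3$, whatever its coordinate size.

Divide space into vertical columns of cross-section $\epsilon\times\epsilon$. Cut each column into blocks of $g$-volume $2v_o\epsilon^3$, whose heights are then comparable to $\epsilon$. In each block meeting $Q$, choose one bead centre independently, distributed according to $g$-volume.

Let $Y(R)$ be $2v_o\epsilon^3$ times the number of centres in $R$. Its mean is $V_g(R)$. Only blocks meeting $\partial R$ contribute to its variance, and there are at most $Cp\epsilon^{-2}$ of them. Hence
$$\mathbb E|Y(R)-V_g(R)|^2\le Cp\,\epsilon^4.\tag{14}$$

### The state

Different graphs give orthogonal states, so a continuous ensemble does not directly define a vector in $H_o$. We must discretize it, uniformly in $S$ and $R$. Let $\eta>0$ be small. Constants $C'$ may depend on $K,\epsilon,Q,q$, but not on $\eta,p,S,R$.

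A configuration is a list of weighted segments and bead centres. The length of the list is bounded, because the lattices range over a compact set. The weights belong to a finite set, and the positions are bounded. We can therefore partition the configurations into finitely many measurable classes, such that within a class the weights agree and corresponding points are less than $\eta/2$ apart. Let $P_i$ be the probability of class $i$.

Choose a representative of each class. Replace each segment by a cable of its weight, made of thin triangles. Each triangle has one corner within $\eta/2$ of one endpoint and two corners within $\eta/2$ of the other. Place a bead inside the ball of radius $\eta/2$ about each centre.

By general position, all triangles and beads, for all classes, can be taken disjoint. Let $\Psi_i$ be a normalized spin network state on the graph of class $i$, and define
$$\Psi=\sum_i\sqrt{P_i}\,\Psi_i.$$
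By (i), $\Psi$ is a unit vector and
$$\|(\hat A(S)-A_g(S))\Psi\|^2=\sum_iP_i\,\|(\hat A(S)-A_g(S))\Psi_i\|^2.\tag{15}$$

Fix $S$. Call a configuration *bad* if either of the following occurs:

- An endpoint or a bead centre lies within $\eta$ of a closed patch.
- Moving the endpoints of some segment by at most $\eta$ makes it tangent to a patch, or makes it meet the boundary of a patch.

The $\eta$-neighbourhood of a patch has volume $O(\eta)$, and the endpoints and centres have intensity at most $C'$ in $\mathbb R^3$. The lines of bounded slope that are tangent to a patch, or meet its boundary, form Lipschitz images of bounded subsets of $\mathbb R^3$. Their $C'\eta$-neighbourhood in $(a,b)$ therefore has measure at most $C'\eta$. The threads also have intensity at most $C'$. It follows that
$$\mathbb P(\text{bad})\le C'p\,\eta.$$

If a configuration is not bad, the number of intersections of each segment with $S$ is unchanged when its endpoints move by at most $\eta$. The beads and the short sides of the triangles miss $S$. Hence the state $\Psi_i$ of its class is an eigenvector of $\hat A(S)$ with eigenvalue $X'(S)$.

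For every class, the graph has a bounded number of straight pieces, with bounded spins. Each piece has at most $2q$ germs leaving $S$. By (ii), $\|\hat A(S)\Psi_i\|\le C'$. Also $A_g(S)\le C'$ by (5), since almost every line meets $S$ in at most $q$ points. Thus (15) is at most
$$\mathbb E|X'(S)-A_g(S)|^2+C'p\,\eta.$$

The same argument applies to volume. Unless a centre lies within $\eta$ of the patches covering $\partial R$, the state of the class has volume eigenvalue $Y(R)$. In every case the eigenvalue is at most $C'$.

Choose $\eta$ with $C'\eta\le\epsilon^4$. Then (13) and (14) give (2), and Theorem 1 is proved. ∎

## 5. Limits on Accuracy

Both lower bounds come from the area gap: every puncture contributes at least $\frac{\sqrt3}2\epsilon^2$ to (1).

### Arbitrary states

Theorem 2 reduces to a weighted form of the half-plane discrepancy bound of Beck and Alexander [17]. We include a short proof.

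The vector $\Psi$ has countably many nonzero components $\Psi_{\gamma,j}$. Choose a horizontal plane through $[-1,1]^3$ that is generic for all their graphs. Only countably many heights are excluded. In this plane choose an open square $U$, centred on the $z$-axis, with side in $(\frac12,1)$ and with no puncture on its boundary. Put
$$S_{\theta,u}=U\cap\{e(\theta)\cdot x'<u\},\qquad|u|\le2.$$
For almost every $S=S_{\theta,u}$,
$$\|(\hat A(S)-A_g(S))\Psi\|^2=\sum_{\gamma,j}\|\Psi_{\gamma,j}\|^2\,|A_{\gamma,j}(S)-A_g(S)|^2.$$
It therefore suffices to prove, for each $(\gamma,j)$, that
$$I:=\int_0^{2\pi}\!\int_{-2}^2|A_{\gamma,j}(S_{\theta,u})-A_g(S_{\theta,u})|^2\,du\,d\theta\ge c\,\epsilon^3.\tag{16}$$

Regard $A_{\gamma,j}$ and $A_g$ as measures on $U$, and let $\kappa=A_{\gamma,j}(U)/A_g(U)$. Since $S_{\theta,u}=U$ for $u\ge1$, we have $I\ge c(\kappa-1)^2$. So we may assume $\frac12\le\kappa\le2$.

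The signed measure $\mu=A_{\gamma,j}-\kappa A_g$ has total mass zero, and $\iint\mu(S_{\theta,u})^2\le CI$. The function $u\mapsto\mu(S_{\theta,u})$ has compact support and Fourier transform $\hat\mu(re)/(2\pi ir)$. Consequently
$$\int_{\mathbb R^2}|\hat\mu(\alpha)|^2\,|\alpha|^{-3}\,d\alpha\le CI.$$

By the area gap, $U$ contains at most $C\epsilon^{-2}$ punctures. Divide it into equal squares of side comparable to $\epsilon$, small enough that at least half have no puncture in their interior. Let $\phi$ be the sum of rescaled copies of a fixed nonnegative bump function, one in each empty square. Then
$$\Big|\int\phi\,d\mu\Big|\ge c,\qquad\int|\hat\phi|^2|\alpha|^3d\alpha\le C\|\nabla\phi\|_2\|\nabla^2\phi\|_2\le C\epsilon^{-3}.$$
The Cauchy–Schwarz inequality gives (16). ∎

### Eigenstates

To prove Theorem 3, we modify a convex surface independently in many small discs. This follows the pattern of Schmidt's argument for point sets [18], but a network of curves requires a different local step.

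Let $\zeta=z-z_0-\frac12|x'|^2$. Choose $z_0\in(0,\frac1{10})$ so that the paraboloid $\zeta=0$ is generic for $\gamma$. Choose a centred square $U$, with side in $(\frac12,1)$, such that no puncture lies above $\partial U$.

For $\phi\in C_c^\infty(U)$, let $S_\phi$ be the surface $\zeta=\phi(x')$ over $U$. Call $\phi$ *allowed* if $\|\phi\|_{C^2}\le\frac14$ and $S_\phi$ is generic. Put
$$\Delta(\phi)=A_{\gamma,j}(S_\phi)-A_g(S_\phi).$$

**Claim.** *Every disc in $U$ of radius $r=\sqrt\epsilon$ supports allowed functions $\phi^\pm$ with $\Delta(\phi^+)-\Delta(\phi^-)\ge c\epsilon^2$.*

The theorem follows from the claim. The square contains at least $c/\epsilon$ disjoint discs, and $\Delta(\phi)-\Delta(0)$ is additive over disjoint supports. Hence
$$\Delta\Big(\sum\phi^+\Big)-\Delta\Big(\sum\phi^-\Big)\ge c\epsilon,$$
and one of the two sums has $|\Delta|\ge c\epsilon/2$. Approximate it in $C^2(\bar U)$ by a polynomial. A close enough approximation preserves strict convexity and the transverse punctures, and it gives an analytic patch of order 2.

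*Proof of the claim.* Let $x_0$ be the centre of the disc. Fix a nonzero bump function $0\le\chi\le1$ supported in the disc of radius $\frac12$. For $k\in\{0,M\}$, and $\tau$ uniform in $[0,2\pi]$, put
$$\phi_{k,\tau}(x')=\kappa r^2\,\chi\big((x'-x_0)/r\big)\sin(\tau+kx_1/r).$$
We choose $M$ large and then $\kappa$ small, both depending only on $K$. At each point $x'$, the distribution of $\phi_{k,\tau}(x')$ does not depend on $k$.

The area density of $S_\phi$ is uniformly convex in $\nabla\phi$. It therefore has the form
$$J_0(x',\phi)+J_1(x',\phi)\cdot\nabla\phi+J_2,\qquad c|\nabla\phi|^2\le J_2\le C|\nabla\phi|^2.$$
Integration by parts replaces the middle term by $-\int_0^\phi{\rm div}_{x'}J_1(x',s)\,ds$. So the first two terms have the same mean integral for both values of $k$. On the other hand,
$$\mathbb E\int|\nabla\phi_{k,\tau}|^2=\tfrac12\kappa^2r^4\int\big(|\nabla\chi|^2+k^2\chi^2\big).$$
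For $M$ large, it follows that
$$\mathbb EA_g(S_{\phi_{M,\tau}})-\mathbb EA_g(S_{\phi_{0,\tau}})\ge\kappa^2\epsilon^2.\tag{17}$$

Let $C_1\kappa r$ bound all the gradients $|\nabla\phi_{k,\tau}|$, and let
$$\Pi=\{|x'-x_0|\le r/2,\ |\zeta|\le\kappa r^2\}.$$
There are two cases.

*Case 1: at every point of $\gamma\cap\Pi$ other than a vertex, the tangent $y$ satisfies $|d\zeta(y)|>C_1\kappa r|y'|$.*

Then $\phi_{k,\tau}$ is allowed for all but finitely many $\tau$. By analyticity, each edge meets $\Pi$ in finitely many closed arcs, some of which may be points. Orient each arc so that $\zeta$ increases. Then $\zeta-\phi_{k,\tau}$ also increases strictly along it, and its number of zeros is
$$1[\zeta\ge\phi_{k,\tau}\text{ at the end}]-1[\zeta>\phi_{k,\tau}\text{ at the start}].$$
The mean of this number does not depend on $k$. So the two families have the same mean quantum area, and (17) gives the claim.

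*Case 2: the inequality fails at some point $x\in\gamma\cap\Pi$ that is not a vertex.*

Then $y'\ne0$. Multiply a suitable affine function, plus a small quadratic term, by a cutoff at scale $r$. This gives a function $\phi$ supported in the disc, with $\|\phi\|_{C^2}\le C\kappa<\frac18$, such that $\zeta-\phi$ has a nondegenerate double zero at $x$ along the edge.

The point $x$ is isolated in $\gamma\cap S_\phi$. Choose a smooth $\psi\ge0$ supported in the disc, zero near $x'$, and positive under all other nongeneric intersections. By Sard's theorem, adding a suitable small multiple of $\psi$ to $\phi$ makes the surface generic except at $x$.

Finally, add to $\phi$ a very small multiple, of either sign, of a bump supported close to $x'$. One sign gives two transverse punctures near $x$, and the other gives none. The other punctures are unchanged. The two quantum areas differ by at least $\sqrt3\,\epsilon^2$, while the classical areas are arbitrarily close. This proves the claim, and with it Theorem 3. ∎

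## 6. Discussion

Theorems 1 and 2 show that the best uniform accuracy with which polymer geometry can reproduce the areas and volumes of a continuum is
$$(\ell_P/L)^{3/2+o(1)}.$$
With units restored, the unavoidable root-mean-square error in area is $\ell_P^{3/2}L^{1/2}$, up to logarithms. The Poisson value is $\ell_PL$. We close with four remarks.

1. By Theorem 3, the exponent 1 of [1] cannot be improved by eigenstates. Each spin network fails on a surface adapted to its own graph. In the state of Section 4, any given surface is unfavourable only for components of small total weight.

2. A single spin network does attain the exponent $3/2$ on typical surfaces. Given any probability distribution on patches of order $q$ in $Q$, average (15) over it. At least one $\Psi_i$ then satisfies the area bound (2) in mean square.

3. The bound (16) holds for each graph separately. Theorem 2 therefore extends to density matrices on $H_o$, and it constrains every family of coherent states in $H_o$.

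4. The results are kinematical and asymptotic. Like the original weaves, our states are supported on disconnected graphs and are not peaked in the connection. We have not optimized the logarithmic factor, most of which comes from Lemma 1, and we do not claim that the exponent 2 for volume is optimal. It remains open whether the logarithm can be removed, and whether the exponent $3/2$ can be reached with spin $\frac12$ alone.
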